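\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Pb{\mathbb{P}}
\def\A{\mathcal{A}}
\def\F{\mathcal{F}}
\def\D{\mathcal{D}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\allowdisplaybreaks

\begin{document}

\title[Integrated L\'evy excursions and the KdV hierarchy]{The area under the excursion of an integrated L\'evy process and the KdV hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the law of the area under the normalized excursion of an integrated spectrally positive L\'evy process, or equivalently the maximal relative height of a periodic interface whose slope is a L\'evy bridge. Its double Laplace transform is characterized by a nonlocal version of the string equation of two-dimensional gravity, which for stable processes is a Painlev\'e I equation of fractional order. Adding a drift or independent jumps to the process moves this transform along the Korteweg--de Vries hierarchy. The transform is meromorphic, and the $g$-th moment of the area is given by the Witten--Kontsevich free energy of genus $g$.
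\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a L\'evy process with no negative jumps, started from $0$, with Laplace exponent
\begin{equation}\label{psi}
\psi(q)=\ln\E[e^{-qL_1}]=aq+\frac{\sigma^2}{2}q^2+\int_0^\infty(e^{-qz}-1+qz)\,\Pi(dz),
\end{equation}
where $a\geq0$ and $\int(z\wedge z^2)\Pi(dz)<\infty$. We suppose that for some $\gamma>1$,
\begin{equation}\label{H}
-\Re\,\psi(i\xi)\geq|\xi|^\gamma\qquad\text{for all large }|\xi|.
\end{equation}
This holds when $\sigma>0$, and in the stable case $\psi(q)=q^\alpha$, $1<\alpha\leq2$. Under \eqref{H}, $L$ has unbounded variation and $L_t$ has a continuous positive density $p_t$. We write $\phi$ for the inverse function of $\psi$, and $b$ for the bridge of $L$ from $0$ to $0$ of length $t$.

In the stable case, Vervaat's transformation \cite{Cha} shows that $\int_0^t(b_s-\inf b)\,ds$ is the area under an excursion of $L$. For Brownian motion it follows the Airy distribution, see Janson \cite{Jan} and Majumdar \& Comtet \cite{MC}. Profeta \cite{Pro} proved that for every $\alpha$ its double Laplace transform is given by the logarithmic derivative of a Wright function. The corresponding large deviations were obtained in \cite{DGM}.

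We solve here the same problem for the integral of $L$. Set
\begin{equation}\label{defA}
X_s=\int_0^sb_r\,dr-\frac st\int_0^tb_r\,dr,\qquad \A_t=\int_0^t\big(\max X-X_s\big)\,ds .
\end{equation}
The function $X$ lives on a circle of length $t$. Read from the maximum of $X$, the path $\max X-X$ is nonnegative, and it starts and ends at $0$ with zero velocity. By analogy with Vervaat's transformation we call it the \emph{excursion of the integrated process}; Theorem \ref{T5} gives a second reason for this name. The ratio $\A_t/t$ is also the maximal height of the interface $X$ above its average.

For Brownian motion, $X$ is the stationary Mullins--Herring interface. Gy\"orgyi et al.\ \cite{GMOR} used path integrals to reduce the law of $\A_t$ to a non-selfadjoint spectral problem, which they left unsolved. This problem also arises in Sylvester's question on random convex polygons \cite{HCS}, and the mean can be deduced from \cite{BGMR}. We know of no earlier result on $\A_t$ when $L$ has jumps. The first passage argument of \cite{Pro} does not apply, because the underlying Markov process is now two-dimensional.

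Fix $\mu\geq0$. Our results concern the double Laplace transform
\begin{equation}\label{defu}
u(\lambda)=\int_0^\infty\Big(1-e^{-\lambda t}\,\E\big[e^{-\mu\A_t}\big]\Big)\frac{p_t(0)}{t}\,dt,\qquad\Re\lambda>0 .
\end{equation}
For $\mu=0$ it is classical that $u=\phi$, that is, $\psi(u)=\lambda$. This equation survives for $\mu>0$ once the exponentials in \eqref{psi} are deformed as follows. Recall that a Bernstein function has the form $f(\lambda)=k+d\lambda+\int(1-e^{-\lambda t})\rho(dt)$, with $k,d\geq0$ and $\rho$ a positive measure. For such an $f$, and $\beta$ a standard Brownian bridge of length $z$, put
$$
R_z[f](\lambda)=\E\left[\exp\left(-\int_0^zf\big(\lambda+i\sqrt\mu\,\beta_s\big)\,ds\right)\right]
$$
and
$$
\psi[f]=af+\frac{\sigma^2}{2}\Big(f^2+\frac\mu6f''\Big)+\int_0^\infty\big(R_z[f]-1+zf\big)\,\Pi(dz).
$$

\subsection{The area under a normalized excursion}

\begin{theorem}\label{T1}
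The function $u$ is finite. It is the only Bernstein function such that
\begin{equation}\label{string}
\psi[u](\lambda)=\lambda,\qquad\Re\lambda>0,
\end{equation}
and such that $u-\phi$ tends to $0$ at infinity on every vertical line.
\end{theorem}

Formally, $R_z[u]$ is the normalized diagonal heat kernel of $\frac\mu2\partial_\lambda^2+u$, and its coefficients in $z$ are the Gelfand--Dickey polynomials. Equation \eqref{string} is therefore a nonlocal form of the \emph{string equation} of two-dimensional quantum gravity, see Gross \& Migdal \cite{GM} and Banks et al.\ \cite{BDSS}. For critical points of non-integer order in that theory, see \cite{GM,ABM}.

In the stable case, $\A_t$ has the law of $t^{2+1/\alpha}\A_1$ and $p_t(0)=t^{-1/\alpha}/(\alpha\Gamma(1-\frac1\alpha))$. For $\alpha<2$ and $\mu=1$, Theorem \ref{T1} says that
$$
u(\lambda)=\frac1{\alpha\Gamma(1-\frac1\alpha)}\int_0^\infty\Big(1-e^{-\lambda t}\,\E\big[e^{-t^{2+1/\alpha}\A_1}\big]\Big)\frac{dt}{t^{1+1/\alpha}}
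$$
solves
$$
\frac1{\Gamma(-\alpha)}\int_0^\infty\big(R_z[u](\lambda)-1+zu(\lambda)\big)\frac{dz}{z^{1+\alpha}}=\lambda .
$$

\begin{remark}
For $\alpha=2$ and $\mu=1$, \eqref{string} becomes the first Painlev\'e equation $u^2+\frac16u''=\lambda$. Corollary \ref{C} gives $0\leq u(\lambda)-\sqrt\lambda\leq\frac1{48}\lambda^{-2}$ for $\lambda>0$, so $u$ is Boutroux's tritronqu\'ee solution \cite{JK}.
\end{remark}

\subsection{The dependence on the L\'evy exponent}

\begin{theorem}\label{T2}
Fix $z>0$. For $r,s\geq0$, let $u$ be the function \eqref{defu} associated with the exponent $\psi(q)+rq+s(e^{-qz}-1+qz)$. Then $u$ is continuously differentiable in $(r,s)$, and
\begin{gather}
\partial_ru+u\,\partial_\lambda u+\frac{\mu}{12}\,\partial_\lambda^3u=0,\label{kdv}\\
\partial_su=z\,\partial_ru+\partial_\lambda\Big(u+\frac1zR_z[u]\Big).\label{hier}
\end{gather}
\end{theorem}

Equation \eqref{kdv} is the Korteweg--de Vries equation, with the drift as time, and \eqref{hier} is the generating function of the higher KdV flows. The fact that these flows commute corresponds here to the commutativity of the addition of independent processes. For $\mu=0$, \eqref{kdv} is the inviscid Burgers equation for Laplace exponents of Carraro \& Duchon \cite{CD} and Bertoin \cite{Ber2}.

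\subsection{The moments of the area}

Let $\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g$ be the intersection numbers of the cotangent line classes on the moduli space of stable curves of genus $g$ with $n$ marked points \cite{Wit,Kon}. They are nonnegative rationals which vanish unless $\sum d_i=3g-3+n$, and they can be computed from the recurrence \eqref{WK}. With $\phi=\phi(\lambda)$, set $\F_1(\lambda)=-\frac1{24}\ln\psi'(\phi)$ and, for $g\geq2$,
$$
\F_g(\lambda)=\sum_{n=1}^{3g-3}\frac1{n!}\sum_{d_1,\dots,d_n\geq2}\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g\,\frac{\prod_{i=1}^n|\psi^{(d_i)}(\phi)|}{\psi'(\phi)^{2g-2+n}} .
$$

\begin{theorem}\label{T3}
For every $g\geq1$ and $\lambda>0$,
$$
\int_0^\infty e^{-\lambda t}\,\E[\A_t^g]\,p_t(0)\,dt=-g!\,\F_g'''(\lambda).
$$
\end{theorem}

\begin{corollary}\label{C}
In the stable case, the law of $\A_1$ is determined by its moments. One has $\E[\A_1]=\frac{\alpha-1}{24}\Gamma(1-\frac1\alpha)$ and, for $g\geq2$,
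$$
\E[\A_1^g]=\frac{g!\,\alpha^{3-2g}\,\Gamma(1-\frac1\alpha)}{\Gamma\big((g-1)(2+\frac1\alpha)\big)}\sum_{n=1}^{3g-3}\frac{(\alpha-1)^n}{n!}\sum_{d_i\geq2}\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g\prod_{i=1}^n(2-\alpha)_{d_i-2},
$$
where $(x)_k=x(x+1)\cdots(x+k-1)$.
\end{corollary}

For instance, $\langle\tau_4\rangle_2=\frac1{1152}$, $\langle\tau_2\tau_3\rangle_2=\frac{29}{5760}$ and $\langle\tau_2^3\rangle_2=\frac7{240}$ give
$$
\E[\A_1^2]=\frac{(\alpha-1)(2\alpha+3)\,\Gamma(1-\frac1\alpha)}{1440\,\Gamma(2+\frac1\alpha)}.
$$

\subsection{The poles of the transform}

Let $I_t=\int_0^tL_s\,ds$, and $Y_s=y+vs-I_s$ for $y>0$ and $v\in\R$. Consider on $L^2((0,\infty)\times\R)$ the semigroup
$$
P_tf(y,v)=\E\Big[f(Y_t,v-L_t)\,e^{-\mu\int_0^tY_sds}\,1_{\{\min_{[0,t]}Y>0\}}\Big].
$$

\begin{theorem}\label{T4}
Let $\mu>0$. The operators $P_t$, $t>0$, are of trace class. Let $(\lambda_k)$ be the eigenvalues of their generator, repeated according to algebraic multiplicity. Then
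\begin{equation}\label{series}
\E\big[e^{-\mu\A_t}\big]=\frac{\mu t^2}{p_t(0)}\sum_ke^{\lambda_kt},
\end{equation}
and $u=\mu(\ln\Xi)''$ for an entire function $\Xi$ whose zeros are the $\lambda_k$.
\end{theorem}

Thus the solution of the nonlocal equation \eqref{string} extends meromorphically to $\C$, as Painlev\'e transcendents do. The function $\Xi$ takes the place of the Wright function of \cite{Pro}. The idea of a trace formula comes from \cite{MC,GMOR}.

\subsection{The area under the concave majorant}

Suppose that $a>0$. Let $\widehat I$ be the least concave majorant of $I$ on $[0,\infty)$, and let $\ell_y$ be the largest maximizer of $t\mapsto I_t+yt$.

\begin{theorem}\label{T5}
For $0\leq y\leq y'$ and $\lambda>0$,
$$
\E\left[\exp\left(-\lambda(\ell_{y'}-\ell_y)-\mu\int_{\ell_y}^{\ell_{y'}}(\widehat I_t-I_t)\,dt\right)\right]=e^{-(y'-y)u(\lambda)}.
$$
\end{theorem}

For $\mu=0$ this is Bertoin's formula \cite{Ber2} for the inverse Lagrangian function in Burgers turbulence. Keeping track of the area adds to his theory the dispersive term of \eqref{kdv}.

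\subsection{Outline of the paper}

Section 2 treats bridges with finitely many jumps, proves the key decomposition, and sets up the passage to the limit. Sections 3 to 7 prove the five theorems in turn. Section 8 is an appendix on intersection numbers, used only for Theorem \ref{T3} and its corollary. The absence of negative jumps is used throughout, and we make no claim about two-sided jumps.

\section{Preliminaries}

\subsection{Notations}

For any bounded path $b$ on $[0,t]$, let $\A(b)$ be given by \eqref{defA}. This functional is subadditive and at most $2t\int_0^t|b|$, so it is Lipschitz in $L^1$. Speeding up time by a factor $c$ divides it by $c^2$.

Let $x\in(0,\infty)^n$. For $S\subset[n]=\{1,\dots,n\}$, write $x_S=\sum_{i\in S}x_i$, and $x|_S$ for the subfamily indexed by $S$. Let $T=x_{[n]}$. With $U_1,\dots,U_n$ independent and uniform on $[0,T]$, set
$$
b^x_s=\sum_{i=1}^nx_i1_{\{U_i\leq s\}}-s\quad(0\leq s\leq T),\qquad W_x(m)=T^{n-1}\,\E\big[e^{-m\A(b^x)}\big].
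$$
For $v\in\R^n$, let $\bar v=\sum x_iv_i/T$, let $J$ be the open interval of length $T$ centred at $\bar v$, and put
$$
Y_v(s)=\int_J(s-r)^+dr-\sum_{i=1}^nx_i(s-v_i)^+ .
$$
We say that $v$ is a \emph{cluster} if $Y_v\geq0$. Finally, let
$$
Z(x)=\Big\{y\in\R^n:\ y_{[n]}=0,\ \ y_S\leq\tfrac12x_Sx_{S^c}\ \text{ for all }S\Big\},\qquad Q_x(y)=\frac{T^3}{24}-\sum_{i=1}^n\frac{y_i^2}{2x_i}.
$$
Up to a translation, $Z(x)$ is the scheduling polytope of \cite{Que}. It carries the measure $dy=dy_1\cdots dy_{n-1}$, a unit mass if $n=1$.

\begin{lemma}\label{L1}
Put $y_i=x_i(v_i-\bar v)$.

{\rm(i)} $v$ is a cluster if and only if $y\in Z(x)$. In that case the $v_i$ belong to $J$, $Y_v$ vanishes outside $J$, and $\int Y_v=Q_x(y)$. If $y$ is in the relative interior of $Z(x)$, then $Y_v>0$ on $J$.

{\rm(ii)} For every measurable $h\geq0$,
$$
W_x(m)=\frac{T}{x_1\cdots x_n}\int_{Z(x)}e^{-mQ_x}dy,\qquad\int_{\text{\rm clusters}}h(\bar v)\,e^{-m\int Y_v}\,dv=W_x(m)\int_\R h .
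$$
\end{lemma}

\begin{proof}
(i) The function $Y_v$ is the minimum over $S$ of the convex functions $s\mapsto\int_J(s-r)^+dr-\sum_{i\in S}x_i(s-v_i)$. The one indexed by $S$ is minimal at $s=\inf J+x_S$, where it equals $\frac12x_Sx_{S^c}-y_{S^c}$. For $S=\emptyset$ and $S=[n]$ it is positive on $J$. This gives the first and last assertions. If $y\in Z(x)$, then $|y_i|<x_iT/2$, so $v_i\in J$ and $Y_v=0$ outside $J$. Moreover $\int Y_v=\frac12\int(s-\bar v)^2Y_v''(ds)=Q_x(y)$.

(ii) On the circle $\R/T\mathbb Z$, the function $X$ built from $b^x$ satisfies $X''=\sum x_i\delta_{U_i}-1$. Let $s_0$ be a maximum point of $X$. Since $X'$ only jumps upwards, $s_0$ is none of the $U_i$ and $X'(s_0)=0$. Lift each $U_i$ to $v_i\in(s_0,s_0+T)$. The function equal to $\max X-X$ on this interval and to $0$ elsewhere has second derivative $1_{(s_0,s_0+T)}-\sum x_i\delta_{v_i}$. Having compact support, it equals $Y_v$, with $J=(s_0,s_0+T)$. So $v$ is a cluster.

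Conversely, if a cluster $v$ projects onto $U$, the periodization of $Y_v$ is $\max X-X$, and $\inf J$ is a maximum point. By (i) it is the only one, unless $y$ lies on the boundary of $Z(x)$. Hence, up to null sets, the projection is a measure-preserving bijection from the clusters with $\bar v\in[0,T)$ onto $(\R/T\mathbb Z)^n$, under which $\int Y_v=\A(b^x)$. Both formulae follow, because $dv=\frac{T}{x_1\cdots x_n}\,dy\,d\bar v$.
\end{proof}

\begin{lemma}\label{L2}
One has
\begin{equation}\label{rec}
\Big(n-1+2m\partial_m+\frac{mT^3}{12}\Big)W_x=\frac T2\sum_{\emptyset\neq S\neq[n]}W_{x|_S}W_{x|_{S^c}} .
\end{equation}
\end{lemma}

\begin{proof}
For $n=1$, $W_x=e^{-mT^3/24}$ and the formula is clear. Let $n\geq2$. On the hyperplane $y_S=\frac12x_Sx_{S^c}$, put $y_i'=y_i-\frac12x_ix_{S^c}$ for $i\in S$, and $y''_i=y_i+\frac12x_ix_S$ for $i\notin S$. For $B\subset S$ and $C\subset S^c$,
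$$
\tfrac12x_{B\cup C}\,x_{(B\cup C)^c}-y_{B\cup C}=\big(\tfrac12x_Bx_{S\setminus B}-y'_B\big)+\big(\tfrac12x_Cx_{S^c\setminus C}-y''_C\big)+x_Cx_{S\setminus B}.
$$
The last term is nonnegative, and vanishes if $C=\emptyset$ or $B=S$. Hence $(y',y'')$ identifies the corresponding facet of $Z(x)$ with $Z(x|_S)\times Z(x|_{S^c})$. Expanding the squares gives $Q_x(y)=Q_{x|_S}(y')+Q_{x|_{S^c}}(y'')$.

Let $V_x=\int_{Z(x)}e^{-mQ_x}dy$. The vector field $y\,e^{-mQ_x}$ has divergence $(n-1-2mQ_x+\frac{mT^3}{12})e^{-mQ_x}$, and its flux through the above facet is $\frac12x_Sx_{S^c}V_{x|_S}V_{x|_{S^c}}$. The divergence theorem and Lemma \ref{L1} give \eqref{rec}.
\end{proof}

\subsection{The key proposition}

We first split an arbitrary $v\in\R^n$ into clusters. This is the familiar construction behind sticky particles and the divisible sandpile \cite{LP}. Let $G(s)=\sum x_i(s-v_i)^+-s^2/2$, let $\widehat G$ be its least concave majorant on $\R$, and put $Y=\widehat G-G$. Call a partition $\pi$ of $[n]$ \emph{admissible} if $v|_B$ is a cluster for each block $B$, and if the intervals $J_B$ of these clusters are disjoint.

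An admissible partition exists. Indeed $Y(v_i)>0$, since a concave function cannot touch $G$ from above at a convex corner. Therefore $Y'=0$ wherever $Y=0$. On a component $J$ of $\{Y>0\}$ the function $\widehat G$ is affine, so $J$ is bounded and $Y1_J$ has second derivative $1_J-\sum_{v_i\in J}x_i\delta_{v_i}$. Thus $Y1_J=Y_{v|_B}$ and $J=J_B$, with $B=\{i:v_i\in J\}$.

Conversely, let $\pi$ be admissible. Then $G+\sum_BY_{v|_B}$ is concave, lies above $G$, is affine on each $J_B$ and equals $G$ elsewhere. Hence $Y=\sum_BY_{v|_B}$. By Lemma \ref{L1}, for almost every $v$ the $J_B$ are exactly the components of $\{Y>0\}$, and $\pi$ is unique.

\begin{proposition}\label{key}
Let $n\geq0$, $x\in(0,\infty)^n$, $z>0$, $m\geq0$ and $T=z+x_{[n]}$. Let $\D$ be the set of $v\in\R^n$ whose intervals $J_B$ all lie in $(0,T)$. Then
\begin{equation}\label{key1}
\int_\D e^{-m\int Y}dv=\sum_\pi\prod_{B\in\pi}\big(z\,W_{x|_B}(m)\big)
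\end{equation}
and, $\beta$ being a Brownian bridge of length $z$,
\begin{equation}\label{key2}
\frac zT\,W_{(z,x)}(m)=\E\left[e^{-i\sqrt m\int_0^z\beta_sds}\sum_\pi\prod_{B\in\pi}\Big(W_{x|_B}(m)\int_0^ze^{-i\sqrt m\,x_B\beta_s}ds\Big)\right].
\end{equation}
Both sums run over the partitions of $[n]$.
\end{proposition}

\begin{proof}
For $v\in\D$, the set $\Gamma=(0,T)\setminus\bigcup J_B$ has measure $z$. Let $s_B$ be the measure of the part of $\Gamma$ to the left of $J_B$. Fix the partition $\pi$. The map from the centres of the intervals to $(s_B)$ is piecewise a translation, and up to null sets it is a bijection onto $[0,z]^\pi$. By Lemma \ref{L1}, the image of $e^{-m\int Y}dv$ on this part of $\D$ is therefore
\begin{equation}\label{image}
\prod_{B\in\pi}W_{x|_B}(m)\,ds_B .
\end{equation}
This proves \eqref{key1}.

Now add a particle of mass $z$ at the point $v_0$ defined by $zv_0+\sum x_iv_i=T^2/2$, so that the interval of $(v_0,v)$ is $(0,T)$. Taking $y_i=x_i(v_i-T/2)$, $1\leq i\leq n$, as coordinates on $Z(z,x)$, Lemma \ref{L1} gives
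\begin{equation}\label{marked}
\frac zT\,W_{(z,x)}(m)=\int_{\R^n}1_{\{(v_0,v)\text{ is a cluster}\}}\,e^{-m\int Y_{(v_0,v)}}\,dv .
\end{equation}

We claim that $(v_0,v)$ is a cluster if and only if $v\in\D$. If it is a cluster, then $G+Y_{(v_0,v)}$ lies above $G$ and has second derivative $1_{(0,T)}-1-z\delta_{v_0}\leq0$. Hence $Y\leq Y_{(v_0,v)}$, so $Y$ vanishes outside $(0,T)$ and $v\in\D$. If $v\in\D$, then $v_0$ is the barycentre of $\Gamma$, and Jensen's inequality gives
$$
Y_{(v_0,v)}(s)-Y(s)=\int_\Gamma(s-r)^+dr-z(s-v_0)^+\geq0 .
$$
This proves the claim.

The integral in $s$ of this difference is $\frac12\int_\Gamma(r-v_0)^2dr$. Parametrize $\Gamma$ by $h(s)=s+\sum_Bx_B1_{\{s_B<s\}}$, $0\leq s\leq z$. The mean of $h$ is $v_0$, so
$$
\int_\Gamma(r-v_0)^2dr=\mathrm{Var}\Big(\int_0^zh\,d\beta\Big)=\mathrm{Var}\Big(\int_0^z\beta_s\,ds+\sum_Bx_B\beta_{s_B}\Big).
$$
Insert this in \eqref{marked}, write $e^{-m\mathrm{Var}/2}$ as a Gaussian characteristic function, and use \eqref{image}. We obtain \eqref{key2}.
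\end{proof}

For $m=0$, both formulae reduce to Hurwitz's identity $\sum_\pi z^{|\pi|}\prod_B x_B^{|B|-1}=zT^{n-1}$.

\subsection{Approximation by compound Poisson processes}\label{Sapp}

Call $L$ \emph{elementary} if \eqref{psi} holds with $\sigma=0$ and $0<|\Pi|<\infty$, where $|\Pi|$ is the total mass. Such a process does not satisfy \eqref{H}. Between its jumps it decreases at speed $c=a+\int z\,\Pi(dz)$.

We attach to $L$ a measure $\nu$ on paths, under which $t$ denotes the duration and $\A$ the area. Under \eqref{H}, $\nu$ is the mixture of the bridge laws with weight $p_t(0)\,dt/t$, and we set $1/c=0$. In the elementary case we set
$$
\nu(F)=\sum_{n\geq1}\frac{c^{-n}}{n!}\int T^{n-1}e^{-|\Pi|T/c}\,\E\big[F\big((b^x_{cs})_{s\leq T/c}\big)\big]\,\Pi^{\otimes n}(dx).
$$
In both cases we let $u(\lambda)=\lambda/c+\nu(1-e^{-\lambda t-\mu\A})$, in agreement with \eqref{defu}.

For a path with jumps $(z_i)$, let $K=\sigma^2t\,\delta_0+\sum z_i^2\delta_{z_i}$. All our bridges have exchangeable increments. We use two results of Kallenberg \cite[Section 2]{Kal}. Given $t$, $K$ and the endpoint $b_t$, the process $(b_{tr})_{r\leq1}$ is distributed as
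$$
rb_t+\sqrt{K(\{0\})}\,\beta_r+\sum_iz_i\big(1_{\{U_i\leq r\}}-r\big),
$$
where $\beta$ is a Brownian bridge and the $U_i$ are uniform on $[0,1]$, all independent. Moreover, this law on the Skorokhod space depends continuously on $(b_t,K)$, for the weak topology on $K$. When $b_t=0$ its variance is at most $|K|/4$, whence
\begin{equation}\label{meanA}
\E[\A\mid t,K]\leq t^2\sqrt{|K|}.
\end{equation}

Let $f\geq0$ be bounded and continuous on $[0,\infty)$. Weighting the paths of $L$ by $e^{-K(f)}$ gives a killed spectrally positive process, with exponent
$$
\psi_f(q)=\psi(q)-\sigma^2f(0)-\int e^{-qz}\big(1-e^{-z^2f(z)}\big)\Pi(dz).
$$
Let $\phi_f$ be the inverse of $\psi_f$.

\begin{lemma}\label{L3}
If $L$ is elementary or satisfies \eqref{H}, then for $\lambda>0$,
\begin{equation}\label{lapK}
\frac1c+\nu\big(te^{-\lambda t-K(f)}\big)=\phi_f'(\lambda).
\end{equation}
Under \eqref{H}, the law of the bridge of length $t$ is weakly continuous in its endpoint.
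\end{lemma}

\begin{proof}
By Kendall's identity \cite[Corollary VII.3]{Ber}, the $\lambda$-resolvent of the killed process has density $\phi_f'(\lambda)e^{-y\phi_f(\lambda)}$ at $-y<0$. We compute its limit as $y\downarrow0$ in another way.

In the elementary case, this density is
$$
\frac1c\sum_{n\geq0}\int\frac{t^n}{n!}\,e^{-(\lambda+|\Pi|)t-K(f)}\,\Pi^{\otimes n}(dx),\qquad t=\frac{y+x_{[n]}}c .
$$
The $n$-th integrand is at most $(\lambda+|\Pi|)^{-n}$, and dominated convergence gives \eqref{lapK}.

Under \eqref{H}, the bridge to $x$ has density $p_{t-s}(x-L_s)/p_t(x)$ with respect to $\Pb$ up to time $s<t$. The function $\psi_f-\psi$ is bounded on $i\R$. By Fourier inversion, letting $s\uparrow t$,
$$
p_t(x)\,\E\big[e^{-K(f)}\mid L_t=x\big]=\frac1{2\pi}\int_\R e^{i\xi x+t\psi_f(i\xi)}d\xi .
$$
The right-hand side is the transition density of the killed process. By \eqref{H}, it is continuous in $x$, and so is its Laplace transform in $t$. The second fact gives \eqref{lapK}. The first shows that the law of $K$ is continuous in $x$, hence so is the law of the bridge.
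\end{proof}

Take $f=0$ in \eqref{lapK} and integrate in $\lambda$. Take also $f$ constant and differentiate at $f=0$, where $\partial_f\psi_f=-\psi''$. This yields
\begin{equation}\label{conseq}
\phi(\lambda)=\frac\lambda c+\nu(1-e^{-\lambda t}),\qquad\nu\big(t|K|e^{-\lambda t}\big)=-\big(\psi''(\phi)\phi'\big)'(\lambda).
\end{equation}
In the elementary case $c\phi(\lambda)-\lambda\to|\Pi|$ as $\lambda\to\infty$, so $\nu$ has mass $|\Pi|/c$. With $\Lambda=\lambda+|\Pi|$ and $m=\mu/c^2$, we then have
\begin{equation}\label{uw}
u=\frac\Lambda c-w,\qquad w=\sum_{n\geq1}\frac{c^{-n}}{n!}\int e^{-\Lambda T/c}\,W_x(m)\,\Pi^{\otimes n}(dx).
\end{equation}

Now let $L$ satisfy \eqref{H}. For small $\eps$, let $L^\eps$ be the elementary process with the same $a$ and with L\'evy measure
$$
\Pi_\eps=1_{(\eps,\infty)}\Pi+\sigma^2\eps^{-2}\delta_\eps .
$$
As $\eps\downarrow0$ we have $c_\eps\to\infty$, and $\psi_{\eps,f}\to\psi_f$ locally uniformly on $(0,\infty)$, together with all derivatives.

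\begin{lemma}\label{L4}
For $\lambda>0$, the distribution of $(t,\A)$ under the finite measure $te^{-\lambda t}\nu_\eps$ converges weakly to its distribution under $te^{-\lambda t}\nu$. The function $u$ is finite, and $u_\eps\to u$ locally uniformly on $\{\Re\lambda>0\}$. Finally, on $(0,\infty)$,
\begin{equation}\label{bound}
0\leq u_\eps-\phi_\eps\leq\sqrt\mu\,\Big(\phi_\eps'-\big(\psi_\eps''(\phi_\eps)\phi_\eps'\big)'\Big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{lapK}, the Laplace functionals of $(t,K)$ converge, so $(t,K)$ converges in distribution. Kallenberg's theorem and the continuity of $\A$ give the first assertion.

Put $N=(1-e^{-\mu\A})/t$, so that $u_\eps-\phi_\eps=\nu_\eps(Nte^{-\lambda t})$. Since $N^2\leq\mu\A/t^2$, \eqref{meanA} gives $\E[N^2\mid t,K]\leq\mu(1+|K|)$. Together with \eqref{conseq}, this proves \eqref{bound} and shows that $N$ is bounded in $L^2(te^{-\lambda t}\nu_\eps)$. By uniform integrability, $u_\eps(\lambda)\to u(\lambda)<\infty$ for $\lambda>0$. These are Bernstein functions, so the convergence extends locally uniformly to the half-plane.
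\end{proof}

\section{The area under a normalized excursion}

\subsection{Proof of Theorem \ref{T1}: the string equation}

Let first $L$ be elementary. In \eqref{uw}, replacing $\lambda$ by $\lambda+i\sqrt\mu\beta_s$ adds $i\sqrt m\beta_s$ to $\Lambda/c$. Thus
$$
R_z[u]=e^{-z\Lambda/c}\,\E\left[e^{-i\sqrt m\int_0^z\beta_sds}\exp\Big(\int_0^zw(\lambda+i\sqrt\mu\beta_s)\,ds\Big)\right].
$$
Expand the last exponential as a sum over set partitions. The expansion converges absolutely because $\nu$ is finite. Formula \eqref{key2} then gives
\begin{equation}\label{Rz}
R_z[u]=\sum_{n\geq0}\frac{c^{-n}}{n!}\int\frac zT\,e^{-\Lambda T/c}\,W_{(z,x)}(m)\,\Pi^{\otimes n}(dx),\qquad T=z+x_{[n]}.
\end{equation}
Integrate against $\Pi(dz)$. Since $W$ is symmetric in its $n+1$ arguments, $z/T$ may be replaced by $1/(n+1)$. Hence $\int R_z[u]\,\Pi(dz)=cw=\lambda+|\Pi|-cu$, which is \eqref{string}.

To pass to the limit, we expand $R_z$ for small $z$. Let $f$ be a Bernstein function and $\Re\lambda=\lambda_1>0$. On the vertical line through $\lambda$ we have $\Re f\geq f(\lambda_1)\geq0$, and $|f^{(k)}|\leq k!f(\lambda_1)/\lambda_1^k$ for $k\geq1$. Let $N=\int_0^zf(\lambda+i\sqrt\mu\beta_s)ds$. Since $\E\int_0^z\beta_s^2ds=z^2/6$, Taylor's formula gives, for $z\leq1$,
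$$
\E[N]=zf-\frac{\mu z^2}{12}f''+O(z^{5/2}),\quad\E[N^2]=z^2f^2+O(z^{5/2}),\quad\E[|N|^3]=O(z^3).
$$
As $\Re N\geq0$, it follows that $|R_z[f]|\leq1$ for all $z$, and
\begin{equation}\label{small}
R_z[f]-1+zf=\frac{z^2}2\Big(f^2+\frac\mu6f''\Big)+O(z^{5/2}).
\end{equation}
The constants depend only on $\lambda$, $\mu$ and an upper bound for $f(\lambda_1)$. In particular $\psi[f]$ is well defined.

Let now $L$ satisfy \eqref{H}, and let $\eps\downarrow0$ in the identity $\psi_\eps[u_\eps]=\lambda$. By Lemma \ref{L4}, $R_z[u_\eps]\to R_z[u]$ for every $z$. By \eqref{small}, the integrand is dominated by a multiple of $z\wedge z^2$, and the contribution of $\sigma^2\eps^{-2}\delta_\eps$ tends to $\frac{\sigma^2}2(u^2+\frac\mu6u'')$. This proves \eqref{string}.

\subsection{Proof of Theorem \ref{T1}: uniqueness}

The difference $u-\phi$ is the Laplace transform of the function $\E[1-e^{-\mu\A_t}]p_t(0)/t$. By the Riemann--Lebesgue lemma, it tends to $0$ on vertical lines.

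Let $\tilde u$ be another solution, and suppose that $\delta=u-\tilde u$ is not identically zero. On the line $\Re\lambda=1$, the function $|\delta|$ attains a positive maximum at some point $\lambda_0$. Its square has second derivative $2|\delta'|^2-2\Re(\delta''\bar\delta)$ along the line, so $\Re(\delta''/\delta)\geq0$ at $\lambda_0$. On this line $\Re u\geq u(1)>0$ and $\Re\tilde u\geq0$. Interpolating linearly between $\tilde u$ and $u$, we get
$$
\big|R_z[u]-R_z[\tilde u]\big|(\lambda_0)\leq z|\delta(\lambda_0)|\int_0^1e^{-rzu(1)}dr<z|\delta(\lambda_0)|.
$$
Therefore
$$
\frac{\psi[u]-\psi[\tilde u]}{\delta}=a+\frac{\sigma^2}2\Big(u+\tilde u+\frac\mu6\frac{\delta''}\delta\Big)+\int\Big(z+\frac{R_z[u]-R_z[\tilde u]}{\delta}\Big)\Pi(dz)
$$
has a strictly positive real part at $\lambda_0$. But the left-hand side vanishes, a contradiction. \qed

\section{The dependence on the L\'evy exponent}

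\subsection{Proof of Theorem \ref{T2}: elementary processes}

Regard $w$ in \eqref{uw} as a function of $c$, $\Lambda$ and $\Pi$. We have $0\leq\A(b^x)\leq T^3/24$ and $\Re\Lambda>|\Pi|$. So the series and its termwise derivatives converge geometrically, locally uniformly in the parameters.

On the term indexed by $(n,x)$, the derivative $\partial_\lambda$ acts as multiplication by $-T/c$, and $c\,\partial_c$ acts as $-n+\Lambda T/c-2m\partial_m$. Since $mT^3=\mu c\,(T/c)^3$, Lemma \ref{L2} gives
$$
c\,\partial_cw=-w-\Lambda w'-\frac{\mu c}{12}w'''+c\,ww'.
$$
With $u=\Lambda/c-w$, this reads $\partial_cu=-uu'-\frac\mu{12}u'''$. As $\partial_r=\partial_c$, we obtain \eqref{kdv}.

The parameter $s$ adds $sz$ to $c$, $s$ to $\Lambda$, and $s\delta_z$ to $\Pi$. By \eqref{Rz}, the derivative of $w$ with respect to $\Pi$ in the direction $\delta_z$ is
$$
\sum_{n\geq0}\frac{c^{-n-1}}{n!}\int e^{-\Lambda(z+x_{[n]})/c}\,W_{(z,x)}(m)\,\Pi^{\otimes n}(dx)=-\frac1z\,\partial_\lambda R_z[u].
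$$
The chain rule now gives \eqref{hier}.

\subsection{Proof of Theorem \ref{T2}: the general case}

For $\eps<z$, the approximation of Section \ref{Sapp} commutes with the perturbation of the exponent. By \eqref{bound} and Cauchy's estimates, $u_\eps$, $R_z[u_\eps]$ and their $\lambda$-derivatives are locally bounded in $(r,s,\lambda)$, uniformly for small $\eps$. By Lemma \ref{L4} they converge pointwise. Integrate \eqref{kdv} in $r$, and \eqref{hier} in $s$ after substituting \eqref{kdv} for $\partial_ru$. These integrated identities pass to the limit by dominated convergence. They show that $u$ is continuous in $(r,s)$, locally uniformly in $\lambda$. The integrands are then continuous, and we may differentiate. \qed

\section{The moments of the area}

\subsection{Proof of Theorem \ref{T3}}

Let first $L$ be elementary, and put $\theta_k=\frac1c\int z^ke^{-\Lambda z/c}\,\Pi(dz)$. Proposition \ref{Pn} in the Appendix and the definition of $\nu$ give, with the notation used there,
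$$
\frac1{g!}\,\nu\big(t^{-2}\A^ge^{-\lambda t}\big)=c^{2-2g}F_g(\theta_0,\theta_1,\dots).
$$
We evaluate the right-hand side by \eqref{IZ}. By the multinomial formula, the series $\omega$ equals $\nu(e^{-\lambda t})=\Lambda/c-\phi$. Hence $M_k=\frac1c\int z^ke^{-\phi z}\Pi(dz)$, that is,
$$
1-M_1=\frac{\psi'(\phi)}c>0,\qquad M_k=\frac{|\psi^{(k)}(\phi)|}c\quad(k\geq2).
$$
Thus $c^{2-2g}F_g=\F_g$, up to a constant when $g=1$. Differentiating three times,
$$
\nu\big(t\A^ge^{-\lambda t}\big)=-g!\,\F_g'''(\lambda).
$$

For a general $L$, apply this formula to $L^\eps$. The right-hand sides converge for every $g$. The case $g+1$ shows that $\A^g$ is uniformly integrable under $te^{-\lambda t}\nu_\eps$, and Lemma \ref{L4} concludes the proof. \qed

\subsection{Proof of Corollary \ref{C}}

Here $\phi(\lambda)=\lambda^{1/\alpha}$ and $|\psi^{(d)}(q)|=\alpha(\alpha-1)(2-\alpha)_{d-2}\,q^{\alpha-d}$. Put $\kappa=(g-1)(2+\frac1\alpha)$. Then $\F_g(\lambda)=\F_g(1)\lambda^{-\kappa}$ for $g\geq2$, and $\F_1'''(\lambda)=-\frac{\alpha-1}{12\alpha}\lambda^{-3}$. By scaling, the integral in Theorem \ref{T3} equals
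$$
\frac{\Gamma(\kappa+3)}{\alpha\Gamma(1-\frac1\alpha)}\,\E[\A_1^g]\,\lambda^{-\kappa-3},
$$
and the formulae follow.

With $\bar b=\int_0^1b$, we have $\A_1\leq\max X-\min X\leq\int_0^1(\bar b-b)^+\leq\bar b-\inf b$. By Vervaat's transformation, the last variable is the area under the stable excursion, which has exponential moments \cite{Pro,DGM}. So the moments of $\A_1$ determine its law. \qed

\section{The poles of the transform}

\subsection{Proof of Theorem \ref{T4}: the trace formula}

The map $(y,v)\mapsto(Y_t,v-L_t)$ preserves Lebesgue measure, so $P_t$ is a contraction. For $f$ continuous with compact support, $P_tf\to f$ pointwise as $t\downarrow0$, hence in $L^2$. The semigroup is thus strongly continuous.

The characteristic function of $(L_t,I_t)$ has modulus $\exp\int_0^t\Re\psi(i(\xi+\eta s))\,ds$, which is integrable on $\R^2$ by \eqref{H}. Therefore $P_t$ has a bounded kernel $k_t\geq0$. The quantity $B(v)=\int_0^t(Y_s-\min_{[0,t]} Y)\,ds$ does not depend on $y$, and
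\begin{equation}\label{inty}
\int_0^\infty e^{-\mu\int_0^tY_sds}\,1_{\{\min_{[0,t]}Y>0\}}\,dy=\frac{e^{-\mu B(v)}}{\mu t}.
\end{equation}
Moreover $B(v)\geq\big(\frac12|v|t^2-t\int_0^t|L|\big)^+$ and $\E\int_0^t|L|<\infty$. So $k_t$ is integrable, hence square integrable. It follows that $P_t=P_{t/2}^2$ is of trace class.

Let $\rho_\delta$ be an even bounded probability density supported by $[-\delta,\delta]$. Let $S_\delta$ be the convolution by $\rho_\delta\otimes\rho_\delta$, restricted to the half-plane. These contractions converge strongly to the identity, so $\Tr(P_tS_\delta)\to\Tr P_t$. For $C$ compact, $P_t$ and $S_\delta1_C$ are Hilbert--Schmidt, so the trace of their product is computed from their kernels. Letting $C$ increase and using \eqref{inty}, we find
$$
\Tr(P_tS_\delta)=\frac1{\mu t}\int_\R\E\Big[\rho_\delta(vt-I_t)\,\rho_\delta(L_t)\,e^{-\mu B(v)}\Big]dv .
$$
If $|vt-I_t|\leq\delta$, then $|B(v)-\A(L|_{[0,t]})|\leq t\delta$. Integrate in $v$, and use the continuity of the bridges from Lemma \ref{L3}. As $\delta\downarrow0$ we get
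$$
\Tr P_t=\frac{p_t(0)}{\mu t^2}\,\E\big[e^{-\mu\A_t}\big].
$$

Each generalized eigenspace of $P_t$ for a nonzero eigenvalue is finite-dimensional and invariant under the semigroup. So the nonzero eigenvalues of $P_t$, with multiplicity, are the $e^{\lambda_kt}$. By Lidskii's theorem \cite[Chapter 3]{Sim}, they are absolutely summable with sum $\Tr P_t$. This is \eqref{series}.

\subsection{Proof of Theorem \ref{T4}: meromorphic continuation}

By \eqref{series}, for $\Re\lambda>0$,
$$
u'(\lambda)=\int_0^1e^{-\lambda t}\,\E\big[e^{-\mu\A_t}\big]p_t(0)\,dt+\mu\sum_kH(\lambda-\lambda_k),
$$
where $H(\zeta)=\int_1^\infty t^2e^{-\zeta t}dt=e^{-\zeta}(\zeta^{-1}+2\zeta^{-2}+2\zeta^{-3})$. The first term is entire, and so is $H(\zeta)-2\zeta^{-3}$. Since $\sum|e^{\lambda_k}|<\infty$, the series converges locally uniformly away from the $\lambda_k$. If $\Xi_0$ is a Weierstrass product with zeros $(\lambda_k)$, then $u'-\mu(\ln\Xi_0)'''$ is entire. Hence $u=\mu(\ln\Xi)''$ with $\Xi=e^h\,\Xi_0$ for a suitable entire function $h$. \qed

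\section{The area under the concave majorant}

\subsection{Proof of Theorem \ref{T5}: elementary processes}

Let $z=y'-y>0$. Since $L$ has no negative jumps, $L_{\ell_y}=-y$ and $L_{\ell_{y'}}=-y'$. The visits of $L$ to a given level form a discrete sequence of stopping times. Let $t_0<t_1$ be visits to $-y$ and $-y'$. Up to a null event, $(\ell_y,\ell_{y'})=(t_0,t_1)$ if and only if the following three conditions hold:
\begin{enumerate}
\item on $[0,t_0]$, $I$ lies below its tangent at $t_0$;
\item on $[t_0,t_1]$, $I$ lies below its tangents at $t_0$ and at $t_1$;
\item on $(t_1,\infty)$, $I$ lies strictly below its tangent at $t_1$.
\end{enumerate}
Each condition involves only the increments of $L$ on its own interval. When they hold, $\widehat I$ coincides on $[t_0,t_1]$ with the concave majorant of the restriction of $I$.

Suppose that $L$ makes the jumps $x_1,\dots,x_n$ between $t_0$ and $t_1$, at the times $t_0+v_i/c$. Then $t_1-t_0=T/c$, with $T=z+x_{[n]}$. Up to an affine function, $I_{t_0+s/c}$ equals $G(s)/c$ for $0\leq s\leq T$. Condition (2) says that $\widehat G=G$ at $0$ and at $T$, that is, $v\in\D$. The area is then $c^{-2}\int(\widehat G-G)$.

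Sum over the visits and apply the strong Markov property. The expectation in Theorem \ref{T5} becomes
$$
C\sum_{n\geq0}\frac{c^{-n}}{n!}\int e^{-\Lambda T/c}\int_\D e^{-m\int(\widehat G-G)}dv\;\Pi^{\otimes n}(dx),
$$
where $C$ comes from conditions (1) and (3) and does not depend on $(\lambda,\mu)$. By \eqref{key1}, this equals $Ce^{-z\Lambda/c+zw}=Ce^{-zu(\lambda)}$. Taking $\mu=0$ and $\lambda\downarrow0$ shows that $C=1$.

\subsection{Proof of Theorem \ref{T5}: the general case}

The process $L^\eps$ converges in law to $L$, so $I^\eps$ converges in law to $I$, uniformly on compact sets. Separating the large jumps shows that $\E|L^\eps_t+at|=o(t)$ as $t\to\infty$, uniformly in $\eps$. Since $L^\eps_t/t$ is a backward martingale, the maximal inequality gives
$$
\sup_\eps\Pb\big(L_s^\eps>-as/2\ \text{ for some }s\geq t\big)\xrightarrow[t\to\infty]{}0 .
$$
Hence the variables $\ell^\eps_{y'}$ are tight.

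The monotone process $\ell$ has at most countably many fixed discontinuities. If $y,y'>0$ are not among them, the two maximizers are almost surely unique. They then converge in law jointly with $I^\eps$, and so does the area between them. Lemma \ref{L4} gives the formula for such $y,y'$. The right-continuity of $\ell$ extends it to all $0\leq y\leq y'$. \qed

\section{Appendix on intersection numbers}

\subsection{The results we use}

The free energy of genus $g$ is the formal series
$$
F_g(\theta_0,\theta_1,\dots)=\sum_{n\geq1}\frac1{n!}\sum_{d_1,\dots,d_n\geq0}\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g\,\theta_{d_1}\cdots\theta_{d_n}.
$$
The theorem of Witten and Kontsevich \cite{Wit,Kon} states that $U=\partial_{\theta_0}^2\sum_gF_g$ satisfies $\partial_{\theta_1}U=U\partial_{\theta_0}U+\frac1{12}\partial_{\theta_0}^3U$. When $2g-2+n>0$, the puncture and dilaton equations \cite{Wit} state that inserting $\tau_0$, respectively $\tau_1$, multiplies $\sum_d\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g\prod x_i^{d_i}$ by $T=x_{[n]}$, respectively by $2g-2+n$.

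Put $G_g(x)=\sum_d\langle\tau_0^2\tau_{d_1}\cdots\tau_{d_n}\rangle_g\prod x_i^{d_i}$ and $G_{-1}=0$. Since $\partial_{\theta_0}U$ has constant term $1$, comparing coefficients gives the known recurrence (see \cite{LX})
\begin{equation}\label{WK}
(2g+n-1)\,G_g(x)=\frac{T^3}{12}\,G_{g-1}(x)+\frac T2\sum_{h=0}^g\ \sum_{\emptyset\neq S\neq[n]}G_h(x|_S)\,G_{g-h}(x|_{S^c}).
\end{equation}
It determines every $G_g(x)$ from $G_0(x_1)=1$.

We also need the formulae of Itzykson \& Zuber \cite{IZ}. Let
$$
\omega=\sum_{n\geq1}\frac1n\sum_{d_1+\dots+d_n=n-1}\ \prod_{i=1}^n\frac{\theta_{d_i}}{d_i!},\qquad M_k=\sum_{j\geq0}\theta_{k+j}\frac{\omega^j}{j!}.
$$
Then, for $g\geq2$,
\begin{equation}\label{IZ}
F_1=-\frac1{24}\ln(1-M_1),\qquad F_g=\sum_{n=1}^{3g-3}\frac1{n!}\sum_{d_i\geq2}\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g\frac{M_{d_1}\cdots M_{d_n}}{(1-M_1)^{2g-2+n}}.
\end{equation}
All these series have nonnegative coefficients. So \eqref{IZ} holds numerically whenever the $\theta_k$ are nonnegative, $\omega$ and the $M_k$ are finite, and $M_1<1$.

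\subsection{Bridges with finitely many jumps}

\begin{proposition}\label{Pn}
For $g,n\geq1$ and $x\in(0,\infty)^n$,
$$
\frac{T^{n-3}}{g!}\,\E\big[\A(b^x)^g\big]=\sum_{d_1,\dots,d_n\geq0}\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g\,x_1^{d_1}\cdots x_n^{d_n}.
$$
\end{proposition}

\begin{proof}
By Lemma \ref{L2}, the coefficients of $(-m)^g$ in $W_x(m)$ satisfy \eqref{WK}, and the one with $g=0$ and $n=1$ equals $1$. Hence $T^{n-1}\E[\A(b^x)^g]/g!=G_g(x)$. Divide by $T^2$ and use the puncture equation twice.
\end{proof}

\begin{remark}
With Lemma \ref{L1}, this expresses the $n$-point function as a Gaussian integral over $Z(x)$. It is closely related to the Gaussian integrals of Okounkov \cite{Oko} and Buryak \cite{Bur}: the sum over permutations in \cite[Proposition 3.1]{AHS} has the form of a vertex expansion of the Fourier transform of this polytope. A different probabilistic formula for intersection numbers was recently given by Xu \cite{Xu}.
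\end{remark}

\end{document}
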